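# Sharp asymptotics for the enstrophy estimator of viscosity in 2D pipe flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Shirikyan proved that their viscosity estimator for the randomly forced 2D pipe flow is consistent with rate $t^{-1/2+\varepsilon}$. When every mode is forced, they also proved asymptotic normality with rate $t^{-1/4+\varepsilon}$ in the Kolmogorov distance. Assuming only that finitely many low modes are forced, we prove the optimal rate $t^{-1/2}$ in total variation, an Edgeworth expansion of every order, and exact tail asymptotics near the true viscosity. For every nonzero noise we find the exact almost sure rate of consistency.

## 1. Setting and results

Let $D=\mathbb T\times(-1,1)$, where $\mathbb T$ is a circle of any length. Let $H$ be the space of divergence-free $L^2$ fields with zero normal component on $\partial D$, and let $V=H\cap H^1_0$. Write $|v|$ for the $L^2$ norm and $\|v\|=|\nabla v|$. Let $L$ be the Stokes operator, with orthonormal eigenfunctions $e_j$ and eigenvalues $\alpha_1\le\alpha_2\le\cdots$. Let $\mathcal B(v,w)$ be the Leray projection of $(v\cdot\nabla)w$. For $\nu>0$ consider

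$$du+(\nu Lu+\mathcal B(u,u))\,dt=d\zeta,\qquad \zeta=\sum_jb_j\beta_je_j,\qquad 0<B:=\sum_jb_j^2<\infty,\tag{1.1}$$

where $b_j\ge0$ and the $\beta_j$ are independent Brownian motions. This equation is well posed in $C(\mathbb R_+;H)\cap L^2_{\rm loc}(\mathbb R_+;V)$, defines a Markov process, and has a stationary measure [KS, Ch. 2]. We write $\mathbb P_v$ or $\mathbb P_\lambda$ for an initial point $v$ or initial law $\lambda$. The estimator of [NS] is

$$\hat\nu_t=\frac{Bt}{2A_t},\qquad A_t=\int_0^t\|u_r\|^2dr.$$

Almost surely $A_t>0$ for all $t>0$ [NS, Prop. 2.1].

### Previous results

Nguyen and Shirikyan [NS] proved the following.

* For $B>0$, one has $|\hat\nu_t-\nu|\le t^{-1/2+\varepsilon}$ after a random time with finite moments of all orders.
* If all $b_j>0$ and $|u_0|^2$ has an exponential moment, then $\sqrt t(\hat\nu_t-\nu)$ is within $O(t^{-1/4+\varepsilon})$ of a normal law in the Kolmogorov distance.

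To my knowledge these are the best results for this estimator. The quantitative central limit theorems for Hölder observables of the 2D Navier–Stokes system, due to Shirikyan [S] and Liu and Lu [LL], also do not go beyond $t^{-1/4+\varepsilon}$. For such observables a law of the iterated logarithm is known under mixing [KS, Ch. 4]. Large deviations of empirical measures are known on the logarithmic scale; see [Z]. General Edgeworth theorems, such as those in [KM, FL], require spectral and non-lattice hypotheses. Establishing properties of this kind for the enstrophy is the main work below.

### New results

Put

$$m=\frac B{2\nu},\qquad \kappa=\max_j\frac{b_j^2}{\alpha_j},\qquad \Gamma(v)=\sum_jb_j^2(v,e_j)^2,\qquad E_\lambda=\int|v|^2\lambda(dv).$$

Fix any $\eta\in(0,\nu/(16\kappa)]$ and let $W(v)=e^{\eta|v|^2}$. Let $c_0$ be the constant in Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le c_0|v|\|v\|$ on $V$. Our nondegeneracy hypothesis is

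**(H)** $b_1,\dots,b_N>0$ for some $N\ge1$ with $\nu^3\alpha_{N+1}>2c_0^2B$.

It holds for every $\nu$ if all $b_j>0$. Under (H) the stationary measure $\mu$ is unique and $\sigma^2:=\mu(\Gamma)/m^2$ is positive (see §5). Set

$$Z_t=\sqrt t\,(\hat\nu_t-\nu)/\sigma,\qquad E_*=E_\mu+B\sigma^2/\nu^2.$$

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. We identify densities with measures, write $\mathcal L(X)$ for the law of $X$, and write $\|\cdot\|_{TV}$ for the total variation norm. Positive constants $C,c$ may depend on $D,\nu,(b_j),\eta,N$.

**Theorem 1 (normal approximation).** Assume (H) and let $t\ge1$.

(a) For every initial law with $E_\lambda<\infty$,
$$\|\mathcal L(Z_t)-\varphi\|_{TV}\le C(1+E_\lambda)\,t^{-1/2}.$$

(b) If $\lambda(W)<\infty$, there are polynomials $Q_k$, depending on $\lambda$ but not on $t$, such that for every $n\ge0$,
$$\Big\|\mathcal L(Z_t)-\Big(1+\sum_{k=1}^nt^{-k/2}Q_k\Big)\varphi\Big\|_{TV}\le C_n\lambda(W)\,t^{-(n+1)/2}.$$

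(c) If $\lambda(W)<\infty$, then
$$\mathbb P_\lambda\{Z_t\le1\}-\Phi(1)=\varphi(1)\frac{\nu(E_\lambda-E_*)}{B\sigma\sqrt t}+O(t^{-1}).$$

By (c), the rate $t^{-1/2}$ is optimal even in the Kolmogorov distance whenever $E_\lambda\ne E_*$. This includes the stationary flow and the flow started from rest.

**Theorem 2 (exact tails).** Assume (H) and $\lambda(W)<\infty$. There are $\theta_0>0$ and real-analytic functions $\Lambda$ and $U_\lambda>0$ on $[-\theta_0,\theta_0]$, with $\Lambda(0)=0$, $\Lambda'(0)=m$, $\Lambda''>0$ and $U_\lambda(0)=1$, such that the following holds. Put
$$\nu_\theta=\frac B{2\Lambda'(\theta)},\qquad y=|\theta|\sqrt{t\Lambda''(\theta)}.$$
Then, uniformly in $0<|\theta|\le\theta_0$ as $t\to\infty$,
$$\mathbb P_\lambda\{\theta(\hat\nu_t-\nu_\theta)<0\}=U_\lambda(\theta)\,e^{-t(\theta\Lambda'(\theta)-\Lambda(\theta))}\,e^{y^2/2}(1-\Phi(y))\,\big(1+O(t^{-1/2})\big).$$

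The values $\nu_\theta$ fill a neighbourhood of $\nu$. The formula therefore covers normal deviations, all moderate deviations, and large deviations in that neighbourhood.

**Theorem 3 (consistency).** Assume only $B>0$.

(a) There is $\underline\sigma>0$ such that, for every initial law and both signs, almost surely
$$\underline\sigma\le\limsup_{t\to\infty}\ \pm\sqrt{\frac t{2\log\log t}}\,(\hat\nu_t-\nu)\le\sqrt{\frac{2\nu\kappa}B}.$$
Under (H) both upper limits equal $\sigma$.

(b) For $0<x\le1$ and $t\ge1$,
$$\mathbb P_\lambda\Big\{\sup_{r\ge t}|\hat\nu_r-\nu|>x\Big\}\le C\lambda(W)e^{-cx^2t}.$$

Summing (b) over dyadic times shows that the random time of [NS] can be taken with tail $O(e^{-ct^{2\varepsilon}})$. We do not claim uniformity as $\nu\to0$, or asymptotic normality without (H).

### Method

We use the Nagaev–Guivarc'h spectral method [HH] on a weighted space similar to that of Hairer and Mattingly [HM]. Controlling the low modes by Girsanov's theorem is a standard idea; see [EMS, KS, BKS].

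The main new step is Proposition 7. A short pulse in the first shear mode changes $A_t$ in a strictly convex way, uniformly in $t$, while its effect on $u_t$ dies out. We average over the size of the pulse, in the spirit of the stratification method [DLS]. This gives regularity of the law of $A_t$. Combined with a frequency-dependent norm as in Dolgopyat [D], it also gives a uniform Cramér condition.

## 2. Preliminaries

We use the standard relations

$$(\mathcal B(v,w),w)=0,\quad |(\mathcal B(w,v),w)|\le c_0|w|\|w\|\|v\|,\quad \|\mathcal B(v,w)\|_{V'}^2\le c_0^2|v|\|v\||w|\|w\|.\tag{2.1}$$

Poincaré's inequality in $x_2$ gives $\|v\|^2\ge\frac{\pi^2}4|v|^2$. For divergence-free $v$, equality holds exactly on the multiples of $(\cos(\pi x_2/2),0)$. Hence $\alpha_1=\pi^2/4$, the mode $e_1$ is a shear flow, and

$$\mathcal B(e_1,e_1)=0.\tag{2.2}$$

Itô's formula gives

$$|u_t|^2+2\nu A_t=|u_0|^2+Bt+2M_t,\qquad M_t=\int_0^t(u,d\zeta),\tag{2.3}$$

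where $d\langle M\rangle=\Gamma(u)\,dt\le\kappa\,dA$. The exponential supermartingale inequality yields, for $\theta,R>0$,

$$\mathbb P_\lambda\Big\{\sup_t(\pm2M_t-2\theta\kappa A_t)\ge R\Big\}\le e^{-\theta R}.\tag{2.4}$$

Let $\eta_0=\nu/(2\kappa)$, so that $8\eta\le\eta_0$, and define

$$K_t=\sup_{r\le t}\big(|u_r|^2+\nu A_r-Br\big)\ge0.$$

By (2.3), and (2.4) with parameter $\eta_0$,

$$\mathbb E_ve^{\theta K_\infty}\le2e^{\theta|v|^2}\qquad(0\le\theta\le\eta_0/2).\tag{2.5}$$

With $k(r)=e^{-\nu\alpha_1(t-r)}$, Itô's formula also gives

$$|u_t|^2\le e^{-\nu\alpha_1t}|u_0|^2+\frac B{\nu\alpha_1}+\int_0^tk\,(2dM-\nu\,dA).$$

For $0\le\theta\le\eta_0$ we have $2\theta^2k^2d\langle M\rangle\le\theta\nu k\,dA$. Therefore

$$\mathbb E_ve^{\theta|u_t|^2}\le C\exp(\theta e^{-\nu\alpha_1t}|v|^2)\qquad(0\le\theta\le\eta_0).\tag{2.6}$$

**Lemma 4.** Let $\delta>0$. Then $\mathbb P_0\{|u_t|<\delta\}>0$ for all $t$, and
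$$\inf_v\liminf_{t\to\infty}\mathbb P_v\{|u_t|<\delta\}>0.$$

*Proof.* Let $X$ solve $dX+\nu LX\,dt=d\zeta$ with $X_0=0$. It is a centred Gaussian element of the separable space $C([0,t];H)\cap L^2(0,t;V)$. So for any $\delta'\in(0,1)$ its norm is less than $\delta'$ with positive probability. By (2.1), $w=u-X$ satisfies
$$\tfrac d{dt}|w|^2+\nu\alpha_1|w|^2\le C\|X\|^2(|w|^2+|X|^2).$$
On that event Gronwall's lemma gives $|u_t|\le C(e^{-\nu\alpha_1t/2}|u_0|+\delta')$. This proves the first claim.

By (2.6), there is a fixed ball which, for every $v$, contains $u_t$ with probability at least $1/2$ for all large $t$. The Markov property gives the second claim. ∎

## 3. Perturbing a trajectory

Assume (H) in §§3–7. Let $\mathsf P$ be the projection onto the span of $e_1,\dots,e_N$, and let $\mathsf Q=1-\mathsf P$. Since the $e_j$ are smooth, for $p\in\mathsf PH$ we have

$$|\mathcal B(p,v)|+|\mathcal B(v,p)|\le C|p|\|v\|,\qquad|\mathsf P\mathcal B(v,w)|\le C|v||w|.\tag{3.1}$$

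Fix $u_0=v$ and put

$$c_1=\frac{c_0^2}{2\nu^2},\qquad\omega=\frac{\nu\alpha_{N+1}}4-c_1B,\qquad\rho(t)=\exp\Big(\frac{\nu\alpha_{N+1}}4t-c_1\nu A_t\Big).$$

By (H), $\omega>0$. On an interval $[0,T)$ with $T\le\infty$, define

$$\|w\|_\rho=\sup_{t<T}\rho|w|+\Big(\int_0^T\rho^2\|w\|^2dt\Big)^{1/2}.$$

Define $\|w\|_\omega$ in the same way with weight $e^{\omega t}$. Since $\rho(t)\ge e^{\omega t-c_1K_T}$ on $[0,T)$, we have $\|w\|_\omega\le e^{c_1K_T}\|w\|_\rho$. Also $\rho\le C$ on $[0,1]$.

Consider, pathwise, the linear equation in $\mathsf QH$

$$\dot q+\nu Lq+\mathsf Q\big(\mathcal B(u,q)+\mathcal B(q,u)\big)=\mathsf Qg,\qquad g=g_1+g_2.\tag{3.2}$$

By (2.1) and $\|q\|^2\ge\alpha_{N+1}|q|^2$,
$$\tfrac d{dt}(\rho^2|q|^2)+\tfrac\nu2\rho^2\|q\|^2\le2\rho^2\big(|g_1||q|+\|g_2\|_{V'}\|q\|\big).$$
Galerkin approximation thus gives a unique solution. It is adapted if $g$ is, and

$$\|q\|_\rho\le C\big(|q(0)|+\|\rho g_1\|_{L^1(0,T;H)}+\|\rho g_2\|_{L^2(0,T;V')}\big).\tag{3.3}$$

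Take deterministic data $(p,q_0)$ as follows. The path $p\in H^1(\mathbb R_+;\mathsf PH)$ vanishes for $t\ge1$ and has $H^1$ norm at most $2$. The vector $q_0\in\mathsf QH$ has $|q_0|\le1$. Define:

* $w_1=p+q_1$, where $q_1$ solves (3.2) with $q_1(0)=q_0$ and $g=-\mathcal B(u,p)-\mathcal B(p,u)$;
* for $k\ge2$, $w_k$ solves (3.2) with $w_k(0)=0$ and $g=-\sum_{i=1}^{k-1}\mathcal B(w_i,w_{k-i})$.

By (2.1), (3.1) and (3.3),
$$\|w_1\|_\rho\le C(1+K_T)^{1/2},\qquad\|w_k\|_\rho\le Ce^{c_1K_T}\sum_{i=1}^{k-1}\|w_i\|_\rho\|w_{k-i}\|_\rho.$$
The $k$-th Catalan number is at most $4^k$, so $\|w_k\|_\rho\le(4Ce^{c_1K_T})^{k-1}\|w_1\|_\rho^k$. Integration by parts gives $\int_0^Te^{-2\omega t}dA_t\le C(1+K_T)$. Hence, for $\Theta_T=C_*e^{3c_1K_T}$ with a large constant $C_*\ge2$,

$$\|w_k\|_\omega\le\Theta_T^k,\qquad\int_0^Te^{-2\omega t}\|u\|^2dt\le\Theta_T^2.\tag{3.4}$$

Write $\Theta=\Theta_\infty$ and $\gamma_0=\min\{1,\eta/(3c_1)\}$. For $J\ge1$ let $G_J=\{\Theta<J\}$. By (2.5),

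$$\mathbb E_v\Theta^{\gamma_0}\le CW(v),\qquad\mathbb P_v(G_J^c)\le CW(v)J^{-\gamma_0}.\tag{3.5}$$

Let $|\varepsilon|\le J^{-3}$. On $G_J$ the series $w^\varepsilon=\sum_{k\ge1}\varepsilon^kw_k$ converges with $T=\infty$, and

$$\|w^\varepsilon\|_\omega\le2\Theta|\varepsilon|\le1.\tag{3.6}$$

Moreover, on $G_J$ and for every $t$, (3.4) gives

$$F(\varepsilon):=\int_0^t\|u+w^\varepsilon\|^2dr=A_t+\sum_{k\ge1}F_k\varepsilon^k,\qquad|F_k|\le(k+1)J^{k+1}.\tag{3.7}$$

**Lemma 5.** Let $|\varepsilon|\le J^{-3}$ and $v'=v+\varepsilon(p(0)+q_0)$. For every event $G\subset G_J$ and every path functional $\Psi\in L^2(\mathbb P_{v'})$,
$$\big|\mathbb E_{v'}\Psi(u)-\mathbb E_v[1_G\Psi(u+w^\varepsilon)]\big|\le C\big(\mathbb E_{v'}|\Psi|^2\big)^{1/2}\big(\mathbb P_v(G^c)+J^{-2}\big)^{1/2}.$$

*Proof.* If $\Theta_0\ge J$, then $G$ is empty and the claim is trivial. Otherwise let $T=\inf\{t:\Theta_t\ge J\}$. This is a stopping time, $\Theta_T\le J$, and $T=\infty$ on $G_J$. On $[0,T)$ the series $w=w^\varepsilon$ converges, with $\|w\|_\omega\le2J|\varepsilon|$.

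Summing the equations for the $w_k$ shows that on $[0,T)$ the process $u+w$ solves (1.1) with the additional force
$$\psi=1_{\{t<T\}}\Big(\varepsilon\dot p+\varepsilon\nu Lp+\mathsf P\big[\mathcal B(u+w,u+w)-\mathcal B(u,u)\big]\Big).$$
This force is adapted and takes values in $\mathsf PH$. By (3.1) and (3.4),
$$\|\psi\|_{L^2(\mathbb R_+;H)}\le CJ^2|\varepsilon|\le C/J.$$

Let $u'$ solve (1.1) from $v'$ with noise $\zeta+\int_0^\cdot\psi$. By pathwise uniqueness, $u'=u+w$ on $G_J$. Since $b_1,\dots,b_N>0$, Girsanov's theorem gives a density $\mathcal Z>0$ under which $u'$ has law $\mathbb P_{v'}$. The deterministic bound on $\psi$ gives $\mathbb E\mathcal Z^{-1}\le e^{C/J^2}$.

The difference to be estimated equals $\mathbb E[\mathcal Z\Psi(u')(1-1_G/\mathcal Z)]$. The claim follows from the Cauchy–Schwarz inequality and
$$\mathbb E[\mathcal Z(1-1_G/\mathcal Z)^2]=1-2\mathbb P(G)+\mathbb E[1_G\mathcal Z^{-1}]\le2\mathbb P(G^c)+e^{C/J^2}-1.\qquad∎$$

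## 4. Two estimates for the twisted semigroup

Let $\gamma=\gamma_0/108$. Let $\mathcal C$ be the Banach space of functions $f:H\to\mathbb C$ with finite norm $|f|_W+[f]$, where

$$|f|_W=\sup_v\frac{|f(v)|}{W(v)},\qquad[f]=\sup_{0<|v-v'|\le1}\frac{|f(v)-f(v')|}{W(v)|v-v'|^\gamma}.$$

Define the semigroup $P_t^zf(v)=\mathbb E_v[e^{zA_t}f(u_t)]$, and write $P_t=P^0_t$.

Fix $t_0\ge1$ with $e^{-\nu\alpha_1t_0}\le1/16$, and let $r_0=\eta\nu/8$. For $t\ge t_0$ and $|\Re z|\le r_0$, put $Y=e^{|\Re z|A_t}W(u_t)^2$. By (2.5), (2.6) and $\nu A_t\le K_\infty+Bt$,

$$(\mathbb E_vY^2)^{1/2}\le(\mathbb E_ve^{4|\Re z|A_t})^{1/4}(\mathbb E_vW(u_t)^8)^{1/4}\le Ce^{2m|\Re z|t}W(v)^{1/4}.\tag{4.1}$$

**Proposition 6.** For $t\ge t_0$ and $|\Re z|\le r_0$,
$$|P_t^zf(v)|\le Ce^{2m|\Re z|t}W(v)^{1/4}|f|_W,$$
$$[P_t^zf]\le Ce^{2m|\Re z|t}\big((1+|z|)|f|_W+e^{-\gamma\omega t}[f]\big).$$
The map $z\mapsto P_t^z$ is analytic in the operator norm of $\mathcal C$ for $|\Re z|<r_0$.

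*Proof.* The first bound follows from (4.1).

For the second, let $v'=v+\varepsilon e$ with $|e|=1$ and $0<\varepsilon\le1$. Use §3 with
$$p(r)=(1-r)_+\mathsf Pe,\qquad q_0=\mathsf Qe,\qquad J=\varepsilon^{-1/4},\qquad\Psi=e^{zA_t}f(u_t).$$
Note that $W(x+w)\le CW(x)^2$ when $|w|\le1$. By Lemma 5, (3.5) and (4.1), the difference $P_t^zf(v')-P_t^zf(v)$ equals
$$\mathbb E_v\big[1_{G_J}(\Psi(u+w^\varepsilon)-\Psi(u))\big]$$
up to an error of at most $Ce^{2m|\Re z|t}W(v)\varepsilon^{\gamma_0/8}|f|_W$.

On $G_J$, (3.7) gives $|F(\varepsilon)-A_t|\le C\varepsilon^{1/2}$. With (3.6) this yields
$$|\Psi(u+w^\varepsilon)-\Psi(u)|\le CY\big(|z|\varepsilon^{1/2}|f|_W+(\Theta\varepsilon e^{-\omega t})^\gamma[f]\big).$$
The second bound follows from Cauchy–Schwarz, (4.1) and (3.5).

Finally, $P_t^zf(v)$ is analytic in $z$ for each $f$ and $v$, and the operator norms are locally bounded. Cauchy's formula then bounds the Taylor coefficients in operator norm, which proves analyticity. ∎

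**Proposition 7 (shifting the dissipation).** For $t\ge t_0$, $y\in\mathbb R$, $f\in\mathcal C$, and Borel $h:\mathbb R\to\mathbb C$ with $|h|\le1$,
$$\big|\mathbb E_v\big[(h(A_t+y)-h(A_t))f(u_t)\big]\big|\le CW(v)\big(|y|^\gamma|f|_W+e^{-\gamma\omega t}[f]\big).$$

*Proof.* By (2.6) we may assume that $y\neq0$ is small, so that $J=|y|^{-1/54}$ is large.

*Step 1: the pulse.* Divide $[0,1]$ into $n=\lceil J^7\rceil$ equal intervals. By (2.3), $\mathbb E_vA_1\le CW(v)$. So there is a deterministic interval $I$ among them with $\mathbb E_v\int_I\|u\|^2\le CW(v)J^{-7}$. Put
$$G=G_J\cap\Big\{\int_I\|u\|^2dr\le J^{-6}\Big\}.$$
Then $\mathbb P_v(G^c)\le CW(v)J^{-\gamma_0}$. Use §3 with
$$q_0=0,\qquad p(r)=\sqrt n\,\operatorname{dist}(r,\mathbb R\setminus I)\,e_1.$$
Here $v'=v$ and $\int|\dot p|^2=1$. Also $\ell^2:=\int|p|^2=1/(12n^2)\ge cJ^{-14}$.

*Step 2: convexity.* Work on $G$ with $T=\infty$. By (3.1) and (3.3),
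$$\|q_1\|_\rho\le C\int_I|p|\|u\|\,dr\le C\ell J^{-3}.$$
By (2.2), $\mathcal B(p,p)=0$. The source term for $w_2$ is therefore
$$-\mathcal B(p,q_1)-\mathcal B(q_1,p)-\mathcal B(q_1,q_1).$$
Apply (3.3), with the first two terms as $g_1$ and the third as $g_2$. Since $e^{2c_1K_\infty}\le J$,
$$\|w_2\|_\omega\le Ce^{c_1K_\infty}\big(\ell\|q_1\|_\rho+e^{c_1K_\infty}\|q_1\|_\rho^2\big)\le C\ell^2J^{-2}.$$
The fields $p$ and $q_1$ are orthogonal in $V$, and $t\ge1$. Hence, using (3.4),
$$F_2=\int_0^t\|w_1\|^2dr+2\int_0^t(\nabla u,\nabla w_2)\,dr\ge(\alpha_1-C/J)\ell^2.$$
Let $\delta=J^{-19}$. On $[0,\delta]$, (3.7) gives $|F''-2F_2|\le CJ^4\delta\le C\ell^2/J$. Thus $F''\ge\ell^2$ on $[0,\delta]$ when $J$ is large.

*Step 3: averaging.* Split $[0,\delta]$ at the point where $F$ attains its minimum $F_*$. On each piece, the image of Lebesgue measure under $F$ has a density $d$ that vanishes below $F_*$ and is nonincreasing above it. Hence
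$$\|d(\cdot-y)-d\|_{L^1}=2\int_{F_*}^{F_*+|y|}d\le\frac{2\sqrt{2|y|}}\ell.$$
Consequently, on $G$,
$$\Big|\frac1\delta\int_0^\delta\big(h(F(\varepsilon)+y)-h(F(\varepsilon))\big)d\varepsilon\Big|\le\frac{C\sqrt{|y|}}{\ell\delta}\le\frac CJ.\tag{4.2}$$

Apply Lemma 5 to $\Psi=(h(A_t+y)-h(A_t))f(u_t)$ for each $\varepsilon\in[0,\delta]$. The error is at most
$$CW(v)J^{-\gamma_0/2}|f|_W=CW(v)|y|^\gamma|f|_W.$$
By (3.6), replacing $f(u_t+w_t^\varepsilon)$ by $f(u_t)$ costs at most $CW(v)e^{-\gamma\omega t}[f]$. Now average over $\varepsilon$ and use (4.2). ∎

Taking $h(x)=e^{i\tau x}$ and $y=\pi/\tau$ gives, for real $\tau\ne0$ and $t\ge t_0$,

$$|P_t^{i\tau}f|_W\le C\big(|\tau|^{-\gamma}|f|_W+e^{-\gamma\omega t}[f]\big).\tag{4.3}$$

Taking $f=1$ gives

$$\|\mathcal L(A_t+y)-\mathcal L(A_t)\|_{TV}\le C\lambda(W)|y|^\gamma.\tag{4.4}$$

## 5. The Laplace transform of $A_t$

We use Hennion's theorem [He] in the following form. Let $\mathcal T$ be an operator on a Banach space, bounded both for its norm $\|\cdot\|$ and for a weaker norm $|\cdot|$. Suppose that the image of the unit ball is totally bounded for $|\cdot|$, and that $\|\mathcal T^nf\|\le Cr^n\|f\|+C_n|f|$ for all $n$. Then the spectrum outside the closed disc of radius $r$ consists of isolated eigenvalues of finite algebraic multiplicity.

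Put $t_1=t_0+1$ and $\mathcal T_z=P_{t_1}^z$.

**Lemma 8.** For real $\tau\ne0$, the spectral radius of $\mathcal T_{i\tau}$ on $\mathcal C$ is less than $1$. For $\mathcal T_0$, the number $1$ is an algebraically simple eigenvalue, and the rest of the spectrum lies in a disc of radius less than $1$.

*Proof. Compactness.* Take a sequence $f_n$ in the unit ball of $\mathcal C$. By equicontinuity and separability of $H$, a subsequence converges pointwise to some $f$ in that ball. Put $g_n=|f_n-f|$. Then
$$|\mathcal T_{i\tau}(f_n-f)(v)|\le P_{t_1}g_n(v)=\int_0^1\mathbb E_v\big[(P_{t_1-r}g_n)(u_r)\big]dr.$$
For each $r$, the functions $P_{t_1-r}g_n$ tend to zero pointwise. They are bounded in $\mathcal C$, uniformly in $r$ and $n$. So for each $r$ they tend to zero uniformly on the compact set $\{\|x\|\le R'\}$.

For $|v|\le R$ we have $\int_0^1\mathbb P_v\{\|u_r\|>R'\}dr\le C_R/R'^2$. By Cauchy–Schwarz and (2.6), the complement of that compact set contributes at most $C_R/R'$. Thus $P_{t_1}g_n\to0$ uniformly on balls. Since $P_{t_1}g_n\le CW^{1/4}$, we get $|P_{t_1}g_n|_W\to0$.

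By Proposition 6, $\mathcal T_{i\tau}$ is power bounded, and Hennion's theorem applies with $r=e^{-\gamma\omega t_1}$. It remains to examine eigenvalues of modulus one.

*Eigenvalues of modulus one.* Suppose $\mathcal T_{i\tau}f=\xi f$ with $|\xi|=1$ and $f\ne0$. Then $|f|\le P_{nt_1}|f|$ for all $n$. By (2.6), $f$ is bounded, and we normalise it so that $\sup|f|=1$. Lemma 4 gives, for each $\delta>0$, a constant $c_\delta>0$ with
$$|f(v)|\le1-c_\delta\Big(1-\sup_{|x|<\delta}|f(x)|\Big)\quad\text{for all }v.$$
Taking the supremum over $v$ and letting $\delta\to0$ gives $|f(0)|=1$. We may take $f(0)=1$.

Under $\mathbb P_0$, the variable $e^{i\tau A_{nt_1}}f(u_{nt_1})$ has modulus at most $1$ and mean $\xi^n$. Hence
$$e^{i\tau A_{nt_1}}f(u_{nt_1})=\xi^n\qquad\mathbb P_0\text{-a.s.}\tag{5.1}$$

If $\tau\ne0$, raise (5.1) to the power $k$ and apply (4.3) to $f^k$:
$$1=|P_{nt_1}^{ik\tau}(f^k)(0)|\le C\big(|k\tau|^{-\gamma}+e^{-\gamma\omega nt_1}k[f]\big).$$
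Letting $n\to\infty$ and then $k\to\infty$ gives a contradiction.

If $\tau=0$, then (5.1) and Lemma 4 give $\xi=f(0)=1$. We showed that an eigenfunction cannot vanish at $0$, so $f-1\equiv0$. Power boundedness excludes a Jordan block. ∎

It follows that $P_tf$ converges exponentially in $\mathcal C$ to a constant. For bounded $f$ this constant equals $\mu(f)$ for every stationary $\mu$, so $\mu$ is unique. Applying this to $W\wedge k$ and using (2.6) gives $\mu(W)<\infty$. Hence, for all $f\in\mathcal C$,

$$|P_tf-\mu(f)|_W\le Ce^{-ct}(|f|_W+[f]).\tag{5.2}$$

Also $\mu(\Gamma)>0$. Otherwise $(u_t,e_1)$ would vanish identically under $\mathbb P_\mu$, although its quadratic variation is $b_1^2t$.

**Proposition 9.** Let $\lambda(W)<\infty$ and $t\ge t_0$. There are $r_1\in(0,r_0)$ and functions $\Lambda,U_\lambda$, analytic near $\{|z|\le r_1\}$ and real on the real axis, such that

$$\big|\mathbb E_\lambda e^{zA_t}-e^{t\Lambda(z)}U_\lambda(z)\big|\le C\lambda(W)e^{-ct}\qquad(|z|\le r_1).\tag{5.3}$$

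Here $r_1$ and $\Lambda$ do not depend on $\lambda$, and $|U_\lambda|\le C\lambda(W)$. Moreover $\Lambda(0)=0$, $U_\lambda(0)=1$, and

$$\Lambda'(0)=m,\qquad s^2:=\Lambda''(0)=\frac{m^2\sigma^2}{\nu^2},\qquad U_\lambda'(0)=\frac{E_\lambda-E_\mu}{2\nu}.\tag{5.4}$$

For every $\delta>0$,

$$\sup_{\tau\in\mathbb R,\ |\tau|\ge\delta}|\mathbb E_\lambda e^{i\tau A_t}|\le C_\delta\lambda(W)e^{-c_\delta t}.\tag{5.5}$$

*Proof of (5.3).* Analytic perturbation of a simple isolated eigenvalue gives, uniformly for small $|z|$,
$$\mathcal T_z^n=e^{nt_1\Lambda(z)}\Pi_z+O(e^{-cn}).$$
Here $\Pi_z$ is an analytic rank-one projection and $\Pi_0f=\mu(f)$. Since $\mathcal T_z$ is a real operator for real $z$, so is $\Pi_z$, and $\Lambda(z)$ is real.

For $t\ge t_0$, the operator $P_t^z$ commutes with $\Pi_z$. So $P_t^z\Pi_z=\chi_t(z)\Pi_z$, where $\chi_t$ is analytic and $\chi_t(0)=1$. If $t/t_1$ is rational, the semigroup property and continuity in $z$ give $\chi_t(z)=e^{t\Lambda(z)}$. By continuity of paths and (4.1), $\chi_t(z)$ is continuous in $t$, so this holds for all $t\ge t_0$.

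Write $t=t'+nt_1$ with $t_0\le t'<t_0+t_1$. We obtain (5.3) with $U_\lambda(z)=\lambda(\Pi_z1)$.

*Proof of (5.4).* Differentiating (5.3) at $0$ by Cauchy's formula gives
$$\mathbb E_\lambda A_t=t\Lambda'(0)+U_\lambda'(0)+o(1),\qquad\operatorname{Var}_\lambda A_t=t\Lambda''(0)+O(1).$$
On the other hand, (2.3) and (5.2) give $\mathbb E_\lambda A_t=mt+(E_\lambda-E_\mu)/(2\nu)+o(1)$. Under $\mathbb P_\mu$, the variable $A_t-mt-M_t/\nu$ is bounded in $L^2$, and $\mathbb E_\mu M_t^2=t\mu(\Gamma)$. Comparing proves (5.4).

*Proof of (5.5).* On a compact set $\delta\le|\tau|\le\tau_0$, use Lemma 8. For each $\tau$ some power of $\mathcal T_{i\tau}$ has norm below $1/2$, and this persists in a neighbourhood of $\tau$. A finite cover gives the bound.

For $|\tau|\ge\tau_0$ with $\tau_0$ large, put
$$\|f\|_{(\tau)}=|f|_W+\tau^{-2}[f],\qquad t_\tau=\frac{3\log|\tau|}{\gamma\omega}.$$
Then $e^{-\gamma\omega t_\tau}=|\tau|^{-3}$. By (4.3) and Proposition 6,
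$$\|P_{t_\tau}^{i\tau}f\|_{(\tau)}\le C|\tau|^{-\gamma}\|f\|_{(\tau)}\le e^{-c_2t_\tau}\|f\|_{(\tau)},\qquad c_2=\gamma^2\omega/6.$$
If $t\ge t_\tau$, iterate this $\lfloor t/t_\tau\rfloor$ times and use (2.6) for the remaining time. This gives $|P_t^{i\tau}1|_W\le Ce^{-c_2t/2}$. If $t_0\le t<t_\tau$, then (4.3) gives $|P_t^{i\tau}1|_W\le C|\tau|^{-\gamma}\le Ce^{-c_2t}$. ∎

## 6. Proof of Theorem 1

It suffices to treat $t\ge t_0$. Put $\varepsilon=t^{-1/2}$ and $S_t=(A_t-mt)/(s\sqrt t)$. Fix $\delta\in(0,r_1/3]$ such that $\Re\Lambda''\ge s^2/2$ on $\{|z|\le2\delta\}$. In Steps 1–3, all implied constants are at most $\lambda(W)$ times a constant independent of $\lambda$.

**Step 1: a smoothed expansion.** Write $\Lambda(z)=mz+z^2\mathcal R(z)$. Then $\mathcal R(0)=s^2/2$ and $\Re\mathcal R\ge s^2/4$ on $\{|z|\le\delta\}$. For $|\xi|\le\delta s\sqrt t$, (5.3) gives
$$\mathbb E_\lambda e^{i\xi S_t}=\exp\big(-\xi^2s^{-2}\mathcal R(i\varepsilon\xi/s)\big)U_\lambda(i\varepsilon\xi/s)+O(e^{-ct}).$$
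By Taylor's formula in $\varepsilon$ at fixed $\xi$, the main term equals
$$e^{-\xi^2/2}\sum_{k=0}^n\varepsilon^k\pi_k(i\xi)+O\big(\varepsilon^{n+1}(1+|\xi|)^{3n+3}e^{-\xi^2/4}\big).$$
The $\pi_k$ are real polynomials with $\pi_0=1$ and $\pi_k(0)=0$ for $k\ge1$. In particular,
$$\pi_1(x)=a_1x+a_3x^3,\qquad a_1=\frac{U_\lambda'(0)}s,\qquad a_3=\frac{\Lambda'''(0)}{6s^3}.$$
Let $d_{n,t}=\sum_{k\le n}\varepsilon^k\pi_k(-\partial_x)\varphi$. It has integral $1$.

Let $\varphi_\varrho$ be the $N(0,\varrho^2)$ density, where $\varrho=t^{-l}$ for any fixed $l\ge n$. Fourier inversion, with (5.5) for $|\xi|>\delta s\sqrt t$, gives
$$\sup_x\big|(\mathcal L(S_t)-d_{n,t})*\varphi_\varrho(x)\big|=O(\varepsilon^{n+1}+e^{-ct}/\varrho)=O(\varepsilon^{n+1}).$$
So the $L^1$ norm of this difference on $[-\sqrt t,\sqrt t]$ is $O(\varepsilon^n)$. Outside that interval, $d_{n,t}*\varphi_\varrho$ has exponentially small $L^1$ norm. Both functions have integral $1$, and $\mathcal L(S_t)*\varphi_\varrho$ is nonnegative, so its mass outside the interval is also $O(\varepsilon^n)$. Since $\|d_{n,t}*\varphi_\varrho-d_{n,t}\|_{L^1}=O(\varrho)$, we obtain

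$$\|\mathcal L(S_t)*\varphi_\varrho-d_{n,t}\|_{TV}=O(\varepsilon^n).\tag{6.1}$$

**Step 2: removing the smoothing.** By (4.4),
$$\|\mathcal L(S_t)*\varphi_\varrho-\mathcal L(S_t)\|_{TV}=O((\varrho\sqrt t)^\gamma).$$
Take $l$ large, use (6.1) with $n+1$ in place of $n$, and discard the last term of $d_{n+1,t}$. This gives

$$\|\mathcal L(S_t)-d_{n,t}\|_{TV}\le C_n\lambda(W)\varepsilon^{n+1}.\tag{6.2}$$

**Step 3: passing to the estimator.** Let $a_0=s/m=\sigma/\nu$. Then
$$Z_t=g_\varepsilon(S_t),\qquad g_\varepsilon(x)=-\frac x{1+a_0\varepsilon x}.$$
The map $g_\varepsilon$ is an involution away from its pole. By (6.2), $\mathcal L(Z_t)$ is therefore within $O(\varepsilon^{n+1})$ of the density
$$d_{n,t}(g_\varepsilon(x))\,(1+a_0\varepsilon x)^{-2}.\tag{6.3}$$

Where $|a_0\varepsilon x|>1/2$, we have $|g_\varepsilon(x)|\ge1/(3a_0\varepsilon)$. So (6.3) has exponentially small $L^1$ norm on that region.

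Where $|a_0\varepsilon x|\le1/2$, we have $\frac23|x|\le|g_{\varepsilon'}(x)|\le2|x|$ for all $\varepsilon'\in[0,\varepsilon]$. Taylor's formula in $\varepsilon$ writes (6.3) there as $(1+\sum_{k=1}^n\varepsilon^kQ_k)\varphi$, with polynomials $Q_k$. The remainder is at most $\varepsilon^{n+1}e^{-2x^2/9}$ times a polynomial in $|x|$. This proves (b).

The first-order term is
$$Q_1(x)=(a_0-a_1)x+(a_0-a_3)(x^3-3x).$$
Since $\int_{-\infty}^1(x^3-3x)\varphi\,dx=0$, we get $\int_{-\infty}^1Q_1\varphi\,dx=(a_1-a_0)\varphi(1)$. By (5.4), $a_1-a_0=\nu(E_\lambda-E_*)/(B\sigma)$. This proves (c).

**Step 4: finite initial energy.** Fix $v$ and put $t_v=(\nu\alpha_1)^{-1}\log(1+|v|^2)$. By (2.6) and (2.3),
$$\mathbb E_vW(u_{t_v})\le C,\qquad t_v+\mathbb E_vA_{t_v}\le C(1+|v|^2).$$
If $t\le2t_v+2t_0$, then (a) is trivial for $\lambda=\delta_v$. Otherwise condition on the path up to time $t_v$ and use (6.2) with $n=0$. The conditional law of $A_t$ is within $CW(u_{t_v})\varepsilon$ of
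$$N\big(A_{t_v}+m(t-t_v),\ s^2(t-t_v)\big).$$
This normal law is within $C(A_{t_v}+t_v)\varepsilon$ of $N(mt,s^2t)$. Taking expectations gives
$$\|\mathcal L(S_t)-\varphi\|_{TV}\le C(1+|v|^2)\varepsilon.$$
By the calculation in Step 3, the image of $\varphi$ under $g_\varepsilon$ is within $C\varepsilon$ of $\varphi$. Integrating over $v$ proves (a). ∎

## 7. Proof of Theorem 2

We use Cramér's exponential change of measure. Constants here may depend on $\lambda$. Let $\mathcal M(z)=\mathbb E_\lambda e^{zA_t}$, and keep $\delta$ from §6.

For real $|\tau|\ge\delta$, consider the half-discs $\{|z-i\tau|<\delta/2,\ \pm\Re z>0\}$. On them $|\mathcal M|\le Ce^{Ct}$ by (4.1). On their diameter $|\mathcal M|\le Ce^{-ct}$ by (5.5). The harmonic measure of the arc, seen from $\theta+i\tau$, does not depend on $\tau$ and tends to $0$ as $\theta\to0$. Since $\log|\mathcal M|$ is subharmonic, there is $\theta_0\in(0,\delta)$ such that
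$$|\mathcal M(\theta+i\tau)|\le Ce^{-ct}\qquad(|\theta|\le\theta_0,\ |\tau|\ge\delta).$$
Take $c$ no larger than the constant in (5.3). Decrease $\theta_0$ so that $U_\lambda(\theta)\ge1/2$ and $|\Lambda(\theta)|\le c/2$ for $|\theta|\le\theta_0$.

Consider the tilted probability $e^{\theta A_t}\mathbb P_\lambda/\mathcal M(\theta)$. Under it, the characteristic function of $A_t$ is
$$e^{t(\Lambda(\theta+i\tau)-\Lambda(\theta))}\frac{U_\lambda(\theta+i\tau)}{U_\lambda(\theta)}+O(e^{-ct/2})\qquad(|\tau|\le\delta),$$
and is $O(e^{-ct/2})$ for $|\tau|\ge\delta$. Also $\Re\Lambda''(\theta+i\tau)\ge s^2/2$ for $|\tau|\le\delta$. These are the only facts used in Step 1 of §6. So (6.1) holds, uniformly in $\theta$, for the tilted law of
$$\tilde S=\operatorname{sgn}(\theta)\,\frac{A_t-t\Lambda'(\theta)}{\sqrt{t\Lambda''(\theta)}}.$$

Take $n=l=2$. The smoothing Gaussian exceeds $1/t$ in modulus with probability $O(1/t)$, and $d_{2,t}$ is uniformly bounded. Hence the tilted distribution function of $\tilde S$ satisfies
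$$\tilde F(x)=\int_{-\infty}^x(1+t^{-1/2}\tilde Q_\theta)\varphi+O(1/t)$$
uniformly in $x$ and $\theta$, where $\tilde Q_\theta$ is a cubic with bounded coefficients.

The event in the theorem is $\{\tilde S>0\}$, and its probability equals
$$\mathcal M(\theta)e^{-t\theta\Lambda'(\theta)}\int_{(0,\infty)}e^{-yx}d\tilde F(x).$$
Integrating the remainder by parts, we find that the integral is
$$e^{y^2/2}(1-\Phi(y))+O\Big(\frac{t^{-1/2}}{1+y}\Big)+O(1/t).$$
The first term is at least $c/(1+y)$, and $y\le C\sqrt t$. So the relative error is $O(t^{-1/2})$. Inserting (5.3) for $\mathcal M(\theta)$ completes the proof. ∎

## 8. Proof of Theorem 3

By (2.3),

$$\hat\nu_t-\nu=\frac{Bt-2\nu A_t}{2A_t}=\frac{|u_t|^2-|u_0|^2-2M_t}{2A_t}.\tag{8.1}$$

By (2.5), (2.6) and the Markov property,

$$\mathbb E_\lambda\sup_{t\le r\le t+1}W(u_r)\le C\lambda(W)\qquad(t\ge0).\tag{8.2}$$

**Part (b).** Let $\theta=c_*x$ with a small constant $c_*\le1$. We may assume $\theta^2t\ge1$. By (2.4), outside an event of probability $2e^{-\theta^2t}$ we have
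$$2|M_r|\le2\theta\kappa A_r+\theta t\quad\text{for all }r.$$
By (8.2), the probability that $|u_0|^2>\theta t$, or that $|u_r|^2>\theta r$ for some $r\ge t$, is at most
$$C\lambda(W)\theta^{-1}e^{-\eta\theta t}\le C\lambda(W)e^{-\eta\theta t/2}.$$
Here we used $\theta^{-1}\le\theta t$. Outside these events,
$$|Br-2\nu A_r|\le2\theta\kappa A_r+2\theta r\qquad(r\ge t).$$
For small $c_*$ this gives $A_r\ge cr$, and then $|\hat\nu_r-\nu|\le C\theta\le x$.

**Part (a).** It suffices to treat $u_0=v$. By (b), $A_t/t\to m$ almost surely. By (8.2) and Borel–Cantelli, $|u_t|^2=O(\log t)$. Also $\limsup\langle M\rangle_t/t\le\kappa m$.

For a lower bound on $\langle M\rangle_t$, choose $j$ with $b_j>0$ and let $X_t=(u_t,e_j)$. Then $dX=a_t\,dt+b_j\,d\beta_j$ with $|a_t|\le C(1+\|u_t\|^2)$. So $\limsup t^{-1}\int_0^t|a_r|\,dr\le C_1$ for a deterministic $C_1>0$.

The function $f(x)=\sqrt{\delta^2+x^2}$ satisfies $|f'|\le1$ and $f''\ge(3\delta)^{-1}1_{\{|x|\le\delta\}}$. In Itô's formula for $f(X_t)$, both $f(X_t)$ and the martingale term are $o(t)$ almost surely. Thus
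$$\frac{b_j^2}{6\delta}\limsup_{t\to\infty}\frac1t\int_0^t1_{\{|X_r|\le\delta\}}dr\le C_1.$$
Taking $\delta=b_j^2/(12C_1)$ gives $\liminf\langle M\rangle_t/t\ge b_j^2\delta^2/2$.

The martingale $M$ is a Brownian motion run with the continuous clock $\langle M\rangle_t\to\infty$. Hence
$$\limsup_{t\to\infty}\frac{\pm M_t}{\sqrt{2\langle M\rangle_t\log\log\langle M\rangle_t}}=1.$$
By (8.1), the two-sided bound follows with $\underline\sigma=b_j\delta/(m\sqrt2)$ and upper constant $\sqrt{\kappa/m}=\sqrt{2\nu\kappa/B}$.

Finally assume (H). Since $\Gamma\in\mathcal C$, (5.2) and (2.6) give
$$\mathbb E_v\big(\langle M\rangle_t-t\mu(\Gamma)\big)^2\le C_vt.$$
Borel–Cantelli along $t=n^2$ and monotonicity give $\langle M\rangle_t/t\to\mu(\Gamma)$ almost surely. Both upper limits therefore equal $\sqrt{\mu(\Gamma)}/m=\sigma$. ∎

The upper constant in Theorem 3(a) is attained. If only $b_1$ is nonzero and $u_0=0$, then $u_t$ remains a multiple of $e_1$ by (2.2), and $\langle M\rangle_t=\kappa A_t$.
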